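\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Stwo{\mathbb{S}^2}
\def\PP{\mathcal{P}}
\def\TT{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\BB{\mathcal{B}}
\def\ud{{\rm\,d}}
\def\norm#1{\Vert{#1}\Vert}

\title{Stable nonlocal vector calculus on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
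We construct a stable nonlocal vector calculus, with finite horizon and integrable kernels, on every compact Riemannian manifold with or without boundary. The operators form a complex with the de Rham cohomology, satisfy a Stokes theorem and uniform Poincar\'e inequalities, and converge to the local operators in the norm resolvent sense at the optimal rate. We also determine what can be achieved with weakly singular kernels: the least possible number of spurious zero-energy modes is exactly the absolute value of the Euler characteristic. It is two on the sphere and one on a ball. Allowing the kernel to concentrate at a single point removes these modes.
\end{abstract}

\section{Introduction}

Integral versions of the gradient, divergence, and curl are used in peridynamics, in particle methods for fluids, and in nonlocal models of transport. Du, Gunzburger, Lehoucq, and Zhou organized them into a calculus on $\R^n$ in Ref.~\cite{DGLZ}. In Ref.~\cite{MSD}, Montanelli, Slevinsky, and Du carried this calculus to the sphere $\Stwo$, proved a Stokes theorem and strong convergence to the local operators, and raised the problem of treating arbitrary closed surfaces. Their operators on one-point fields have the form
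\begin{align}
\mathcal{Q}u(x)=a(x)u(x)+\int k(x,y)u(y)\ud y,
\label{eq:operator}
\end{align}
where the kernel $k$ is weakly singular and vanishes when $x$ and $y$ are farther apart than the horizon $\delta$.

Solving equations with such operators requires more than strong convergence. One needs Poincar\'e inequalities that are uniform in $\delta$, and one needs curl-free fields to be gradients whenever this holds classically. The gradient of Ref.~\cite{MSD} is a compact operator, so it satisfies no Poincar\'e inequality. This is the problem of \textit{zero-energy modes} \cite{Silling,DuTian}. One remedy is to use nonintegrable kernels of fractional type \cite{DuTian,BCFR}. For integrable kernels, Lee and Du \cite{LeeDu} obtained a stable calculus on flat tori by restricting the interactions to a half-ball, and Han and Tian \cite{HanTian} proved a Poincar\'e inequality and a Helmholtz decomposition for these operators on bounded domains. To our knowledge, no calculus of the form \eqref{eq:operator} with integrable kernels was known to be uniformly stable and to have the correct cohomology on a curved surface or a bounded domain.\footnote{The complexes of Refs.~\cite{BSSS,HinzKommer} recover cohomology with a different kind of unknown: a $k$-form is replaced by a function of $k+1$ points.}

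This paper settles the existence question on every compact manifold $M$, with or without boundary, and in every degree. Let $\chi$ be the Euler characteristic of $M$. We first show that any weakly singular calculus has at least $|\chi|$ spurious zero-energy modes, however its kernels are chosen (Sec.~\ref{sec:complexes}). We then construct two calculi that are consistent to any prescribed order and satisfy a Stokes theorem (Sec.~\ref{sec:construction}). The first has bounded kernels and exactly $|\chi|$ spurious modes. The second has integrable kernels, unbounded near one point only, and no spurious mode. Both satisfy uniform Poincar\'e inequalities and, apart from the spurious modes, converge in the norm resolvent sense at the rate $O(\delta)$. This is our main result, Theorem~\ref{thm:main} (Sec.~\ref{sec:stability}). Finally, on closed manifolds with $\chi=0$, we construct a mesh-free analogue of the half-ball calculus (Sec.~\ref{sec:meshfree}).

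The obstruction is of the same nature as the Nielsen--Ninomiya theorem for lattice fermions \cite{NN}. That $\chi$ should be the only obstruction is suggested by Rosenberg's computation of the $K$-homology class of the de Rham complex \cite{Rosenberg}, although we do not use his theorem. Our main tool is finite element exterior calculus \cite{AFW}.

\section{Nonlocal complexes and their index}\label{sec:complexes}

Throughout, $M$ is a compact, connected, smooth Riemannian manifold of dimension $n\geq1$, whose boundary may be empty. Its Betti numbers are $b_k$, and $\chi=\sum_k(-1)^kb_k$. We write $L^2\Lambda=\bigoplus_kL^2\Lambda^k$ for the real square-integrable differential forms, with norm $\norm{\cdot}$, and we complexify when taking resolvents. A subspace $Z$ is \textit{graded} if it is the sum of its parts $Z^k$ of pure degree. If it is also finite-dimensional, we set $\sdim Z=\sum_k(-1)^k\dim Z^k$. The constants $c,C>0$ never depend on the horizon or on the mesh size.

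\begin{definition}[Local operators]
The exterior derivative $d$ has domain $\{u\in L^2\Lambda:du\in L^2\Lambda\}$, and $d^*$ is its Hilbert space adjoint. The Hodge--Dirac operator is $D=d+d^*$, and $\norm{u}_D=\norm{u}+\norm{Du}$.
\end{definition}

On an oriented surface, $d$ consists of the surface gradient and the scalar curl, while $d^*$ consists, up to signs, of the divergence and the vector curl. In $\R^3$, $d$ consists of the gradient, curl, and divergence.

We recall the following facts \cite{Schwarz}. Smooth forms are dense in $\dom d$. The operator $D$ is self-adjoint, its eigenforms are smooth, and $\norm{u}_{H^1}\leq C\norm{u}_D$ on its domain. The space $\HH=\ker D$ of harmonic forms has dimension $b_k$ in degree $k$, and
\begin{align*}
L^2\Lambda=\ran d\oplus\HH\oplus\ran d^*.
\end{align*}
We denote by $T$ the pseudoinverse of $d$. It maps $z\in\ran d$ to its primitive of least norm and vanishes on $(\ran d)^\perp$. Thus $\norm{T}$ is the classical Poincar\'e constant, and both $T$ and $T^*$ are bounded from $L^2\Lambda$ to $\dom D$.

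\begin{definition}[Nonlocal complexes]\label{def:nonlocal}
A nonlocal operator with horizon $\delta$ is an operator \eqref{eq:operator} in which the \textit{local part} $a$ is bounded and measurable, $k(x,y)=0$ for $\dist(x,y)>\delta$, and
\begin{align*}
\norm{k}_1:=\esssup_x\int_M|k(x,y)|\ud y+\esssup_y\int_M|k(x,y)|\ud x<\infty.
\end{align*}
It is \textit{weakly singular} if $|k(x,y)|\leq\kappa(\dist(x,y))$ for some nonincreasing $\kappa$ with $\int_0^\delta\kappa(r)r^{n-1}\ud r<\infty$. A \textit{nonlocal complex} is a nonlocal operator $d_\delta$ that raises the degree by one and satisfies $d_\delta^2=0$. We set $D_\delta=d_\delta+d_\delta^*$.
\end{definition}

Nonlocal operators are bounded by Schur's test, and their adjoints are of the same form. Operators written with differences $u(y)-u(x)$ are included. The surface operators of Ref.~\cite{MSD} are weakly singular, and their local part vanishes by symmetry.

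\begin{definition}[Spurious modes]\label{def:spurious}
A family $(d_\delta)$ \textit{converges with $s$ spurious modes} if, for small $\delta$, there is a graded $D_\delta$-invariant subspace $Z_\delta$ of dimension $s$, with orthogonal projection $P_\delta$, such that
\begin{align}
\lim_{\delta\to0}\norm{(D_\delta-i)^{-1}(1-P_\delta)-(D-i)^{-1}}=0.
\label{eq:resolvent}
\end{align}
\end{definition}

For $s=0$, this is norm resolvent convergence, which gives convergence of the eigenvalues with their multiplicities and of the solutions of div-curl systems. For $s>0$, the same holds after imposing $s$ scalar constraints.

\begin{lemma}[Vanishing of the index]\label{lem:index}
A weakly singular operator that is Fredholm has index zero.
\end{lemma}

\begin{proof}
By Schur's test, the part of the integral operator with $\dist(x,y)<\epsilon$ has norm tending to zero with $\epsilon$. The remaining part has a bounded kernel. The integral operator is therefore compact, and multiplication by $a$ is Fredholm with the same index.

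Suppose that $au=0$ with $u\neq0$. Multiplying $u$ by indicator functions gives an infinite-dimensional null space, since the measure has no atoms. Hence $a$ is injective. The same argument applies to $a^*$.
\end{proof}

\begin{theorem}[Topological obstruction]\label{thm:obstruction}
Let $d_\delta$ be weakly singular nonlocal complexes.
\begin{enumerate}
\item[(i)] If the cohomology $\ker d_\delta/\ran d_\delta$ is finite-dimensional, then the alternating sum of its dimensions is zero. If, in addition, $M$ is closed and the local part of $d_\delta$ is continuous, then $\chi=0$.
\item[(ii)] If $(d_\delta)$ converges with $s$ spurious modes, then $\sdim Z_\delta=-\chi$ for small $\delta$. In particular, $s\geq\dim(Z_\delta\cap\ker D_\delta)\geq|\chi|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D_\delta^+$ be the part of $D_\delta$ that maps even to odd degrees.

We start with (i). The range of $d_\delta$ has finite codimension in the closed space $\ker d_\delta$, so it is closed. Hence $D_\delta^+$ is Fredholm, and its index is the alternating sum in question. This sum vanishes by Lemma~\ref{lem:index}. The proof of that lemma also shows that the local part of $D_\delta^+$ is boundedly invertible. On functions, it is multiplication by a one-form. If this one-form is continuous, it has no zero, and $\chi=0$ by the Poincar\'e--Hopf theorem.

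For (ii), note that $i$ is an isolated eigenvalue of $(D-i)^{-1}$, with eigenspace $\HH$. By \eqref{eq:resolvent}, the Riesz projections for a small circle around $i$ converge in norm. Since $|(\lambda-i)^{-1}-i|=|\lambda|/\sqrt{1+\lambda^2}$, their ranges $F_\delta$ are the spectral subspaces of $D_\delta$ on $Z_\delta^\perp$ for a fixed interval $(-\epsilon,\epsilon)$. They are invariant under the parity operator $(-1)^k$, which anticommutes with $D_\delta$. For small $\delta$, the even and odd parts of $F_\delta$ therefore have the same dimensions as those of $\HH$. As $D_\delta$ is boundedly invertible on $(Z_\delta\oplus F_\delta)^\perp$, the operator $D_\delta^+$ is Fredholm of index $\sdim Z_\delta+\chi$. This index vanishes by Lemma~\ref{lem:index}. Finally, $D_\delta$ exchanges the even and odd parts of $Z_\delta$, so its null space in $Z_\delta$ has dimension at least $|\chi|$.
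\end{proof}

For example, $\Stwo$ carries no weakly singular gradient $\mathcal G$ and scalar curl $\mathcal C$ such that $\ker\mathcal G$ consists of the constants, $\ker\mathcal C=\ran\mathcal G$, and $\ran\mathcal C$ consists of the functions of mean zero. Likewise, no weakly singular complex on a ball has the cohomology of the ball.

We note that (ii) does not use $d_\delta^2=0$. Moreover, Lemma~\ref{lem:index} remains true with finitely many additional fields, and when each field lives on its own bounded set. Internal variables and volume constraints therefore do not change the alternating sum in (i).

\section{Construction and nonlocal Stokes theorem}\label{sec:construction}

We will split $L^2\Lambda$ into a finite element space, on which we keep $d$, and a complement of oscillating forms. On the complement we place a differential of size $1/\delta$ with as little cohomology as possible. The difficulty is to do so with an operator of the form \eqref{eq:operator}, and with bounds that are uniform in $\delta$.

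Fix a smooth triangulation $\TT$ of $M$. For an integer $1/h$, let $\TT_h$ be its edgewise subdivision into simplices of size $h$ \cite{EG}. We call the $n$-simplices \textit{cells}. The vertices have rational barycentric coordinates, and each belongs to at most $C$ simplices. Each cell $Q$ has affine coordinates $t_1,\ldots,t_n$ in which it is $h$ times the standard simplex. The changes of coordinates from the simplices of $\TT$ have linear parts in a fixed finite set. Using the measure $\ud t$ and declaring the forms $dt_{j_1}\wedge\cdots\wedge dt_{j_k}$ orthonormal, we obtain an inner product $\langle\cdot,\cdot\rangle_0$ that is uniformly equivalent to that of $L^2\Lambda$.

Fix an order of accuracy $N\geq1$, and let $r=n+N+1$. Let $V\subset\dom d$ be the complex of trimmed finite element forms $\PP_r^-\Lambda^k(\TT_h)$. We use the following properties; see Secs.~3--5 of Ref.~\cite{AFW}. On each simplex, $\PP_{r-1}\Lambda^k\subset\PP_r^-\Lambda^k\subset\PP_r\Lambda^k$, where $\PP_r$ denotes polynomials of degree at most $r$, and the cohomology of $\PP_r^-\Lambda$ consists of the constants. A $k$-form in $V$ is uniquely specified by arbitrary values of the degrees of freedom
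\begin{align}
u\mapsto\int_f\tr_fu\wedge q,\qquad q\in\PP_{r+k-\dim f-1}\Lambda^{\dim f-k}(f),\quad f\in\TT_h,\quad\dim f\geq k.
\label{eq:dofs}
\end{align}
The associated interpolant $I$ commutes with $d$ on smooth forms.

\begin{lemma}[Counting]\label{lem:counting}
Let $m_k(f)$ be the number of degrees of freedom of degree $k$ on a simplex $f$. Then
\begin{align}
\sum_k(-1)^km_k(f)=(-1)^{\dim f}.
\label{eq:count}
\end{align}
Moreover, with at most $C$ exceptions, the simplices of $\TT_h$ can be grouped into disjoint couples, each consisting of an even- and an odd-dimensional simplex with a common vertex.
\end{lemma}

\begin{proof}
Each side of \eqref{eq:count}, summed over all faces of a simplex, gives $1$. The identity follows by induction on the dimension.

For the second statement, we count critical points as in Ref.~\cite{Banchoff}. Let $F$ be affine on the simplices of $\TT$, with values at the vertices that are linearly independent over $\mathbb{Q}$. Then $F$ takes distinct values at the vertices of $\TT_h$. Let $\iota(v)$ be the sum of $(-1)^{\dim f}$ over the simplices $f\in\TT_h$ on which $F$ is largest at the vertex $v$. In either triangulation, $\{F\leq\tau\}$ deformation retracts onto the subcomplex spanned by the vertices with $F\leq\tau$. Its Euler characteristic therefore equals $\sum_{F(v)\leq\tau}\iota(v)$, and it jumps only at the values of $F$ at vertices of $\TT$. Hence $\iota(v)=0$ unless $v$ is a vertex of $\TT$. At every other vertex, we couple the even and odd simplices counted by $\iota(v)$.
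\end{proof}

Next, we need a smoothed projection. The construction is due to Sch\"oberl \cite{Schoberl} and to Christiansen and Winther \cite{CW}; see Ref.~\cite{Licht} for manifolds. We include a proof that covers the boundary.

\begin{lemma}[Smoothed projection]\label{lem:projection}
For small $h$, there are a smoothing operator $R$ with horizon $Ch$ and a projection $\pi$ onto $V$ that preserve degrees, commute with $d$ on $\dom d$, are uniformly bounded on $L^2\Lambda$, and satisfy
\begin{align}
\norm{Ru-u}+\norm{\pi u-u}\leq Ch\norm{u}_{H^1}.
\label{eq:projection}
\end{align}
\end{lemma}

\begin{proof}
Choose smooth vector fields $X_1,\ldots,X_m$ that span each tangent space and point inward along $\partial M$. For $v\in(0,1)^m$ and $s\geq0$, let $\Phi_{s,v}:M\to M$ be the flow of $X_v=\sum_jv_jX_j$. With a probability density $\rho\in C_c^\infty((0,1)^m)$, set
\begin{align*}
R_su=\int\Phi_{s,v}^*u\,\rho(v)\ud v,\qquad K_su=\int\Phi_{s,v}^*(X_v\lrcorner\,u)\,\rho(v)\ud v.
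\end{align*}
In a chart, $v\mapsto(\Phi_{s,v}(x)-x)/s$ converges smoothly to the surjective linear map $v\mapsto X_v(x)$. For small $s>0$, the operators $R_s$ and $K_s$ therefore have smooth kernels, bounded by $Cs^{-n}$, with horizon $Cs$. We have $dR_s=R_sd$ and, by Cartan's formula, $\partial_sR_s=dK_s+K_sd$. Both identities extend to $\dom d$ by density.

Let $w\in V$, and let $x$ lie in the relative interior of a simplex $f$. All cells containing $x$ contain $f$, and $w$ has the same trace on $f$ from each of them. Hence $\tr_fR_sw\to\tr_fw$ pointwise and boundedly as $s\to0$, so $IR_sw\to w$. This gives
\begin{align*}
IR_\epsilon w-w=\int_0^\epsilon(dIK_sw+IK_sdw)\ud s.
\end{align*}
Since $|K_su(x)|$ is at most $C$ times the essential supremum of $|u|$ within distance $Cs$ of $x$, inverse inequalities yield $\norm{IR_\epsilon w-w}\leq C(\epsilon/h)\norm{w}$ for $\epsilon\leq h$. We take $\epsilon=ch$ so that this factor is at most $1/2$, and set
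\begin{align*}
R=R_\epsilon,\qquad\pi=(IR|_V)^{-1}IR.
\end{align*}
The kernel bound shows that $R$, $IR$, and $\pi$ are uniformly bounded. Integrating along the flows gives $\norm{Ru-u}\leq Ch\norm{u}_{H^1}$. If $Q'$ is the $Ch$-neighborhood of a cell $Q$, then
\begin{align*}
\norm{IRu-Ru}_{L^2(Q)}\leq Ch^{1+n/2}\norm{Ru}_{C^1(Q)}\leq Ch\norm{u}_{H^1(Q')}.
\end{align*}
We conclude with $u-\pi u=(1-\pi)(u-IRu)$.
\end{proof}

The projection $\pi$ is used only in the analysis. The operators themselves rely on a simpler one. For each simplex $f$, choose a cell $Q(f)\supset f$. Let $P_Q$ be the $\langle\cdot,\cdot\rangle_0$-orthogonal projection onto $\PP_r\Lambda(Q)$. We define $\Pi u$ as the element of $V$ whose degrees of freedom on each $f$ are those of $P_{Q(f)}u$. Then $\Pi$ is a projection onto $V$. By scaling, $\Pi$ and $h\,d\Pi$ are integral operators with horizon $Ch$ and kernels bounded by $Ch^{-n}$.

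The condition $\Pi u=0$ is imposed separately in each cell. Let $\PP_r(Q)^\perp$ be the orthogonal complement of $\PP_r$ in $L^2(Q,\!\ud t)$. The space $W=\ker\Pi$ has the $\langle\cdot,\cdot\rangle_0$-orthogonal decomposition
\begin{align}
W=\bigoplus_Q\Big[Y(Q)\oplus\big(\PP_r(Q)^\perp\otimes\Lambda\R^n\big)\Big],
\label{eq:W}
\end{align}
where $Y(Q)\subset\PP_r\Lambda(Q)$ is the null space of the degrees of freedom assigned to $Q$. These are linearly independent, and $\sdim\PP_r\Lambda(Q)=0$, so \eqref{eq:count} gives
\begin{align}
\sdim Y(Q)=-\sum_{f:\,Q(f)=Q}(-1)^{\dim f}.
\label{eq:sdimY}
\end{align}
Taking $f=Q$ in \eqref{eq:dofs} shows that the coefficients of any $w\in W$ are orthogonal to $\PP_N$ on every cell. The metric is smooth on the simplices of $\TT$, so the Bramble--Hilbert lemma yields
\begin{align}
|\langle u,w\rangle|\leq Ch^j\norm{u}_{H^j}\norm{w},\qquad w\in W,\quad0\leq j\leq N+1.
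\label{eq:moments}
\end{align}

On the infinite-dimensional summands of \eqref{eq:W}, there is an obvious differential without cohomology: multiplication by $a_0=dt_1\wedge$. To deal with the spaces $Y(Q)$, we borrow vectors from these summands. Fix a smooth function with compact support whose moments up to order $r$ vanish. Let $\psi$ be a translate and dilate of it, supported in a ball in $Q$ and normalized in $L^2(Q,\!\ud t)$. For $0\leq k<n$, we call
\begin{align*}
\psi\,dt_2\wedge\cdots\wedge dt_{k+1},\qquad\psi\,dt_1\wedge dt_2\wedge\cdots\wedge dt_{k+1}
\end{align*}
a \textit{spare pair} of degrees $(k,k+1)$. Its span lies in $W$ and is invariant under $a_0$ and its $\langle\cdot,\cdot\rangle_0$-adjoint. Different spare pairs will always be supported in disjoint balls.

The next lemma is the core of the construction. Its arrows play the role of the discrete vector fields of Ref.~\cite{Forman}.

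\begin{lemma}[Pairing]\label{lem:pairing}
There is a $\langle\cdot,\cdot\rangle_0$-orthonormal family $\BB$ of forms of pure degree, consisting of a basis of each $Y(Q)$ and at most $C$ spare pairs of radius $ch$ in each cell, and there is a set of arrows $u\to v$ between members of $\BB$, such that:
\begin{enumerate}
\item[(i)] for each arrow, $\deg v=\deg u+1$, and the cells of $u$ and $v$ meet;
\item[(ii)] exactly $|\chi|$ members belong to no arrow, and every other member belongs to exactly one.
\end{enumerate}
Given $p\in M$, we can also arrange that every member belongs to exactly one arrow, by allowing $|\chi|$ additional infinite sequences of spare pairs in a cell containing $p$. The $j$th pair of each sequence has radius and distance to $p$ comparable to $q^jh$, for a fixed $q\in(0,1)$.
\end{lemma}

\begin{proof}
We start from orthonormal bases of the spaces $Y(Q)$. For each simplex $f$, we add a spare pair in $Q(f)$ and label by $f$ its member whose degree has the parity of $\dim f+1$. By \eqref{eq:sdimY}, each cell contains as many even as odd unlabeled vectors. We group these into couples of opposite parity.

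The labeled vectors correspond to the simplices, with the parity reversed. Lemma~\ref{lem:counting} groups all but at most $C$ of them into couples of opposite parity whose cells meet. Among the remaining vectors, the number of even ones minus the number of odd ones is $-\chi$. We couple all but $|\chi|$ of them, again with opposite parities. This produces at most $C$ \textit{distant} couples.

To turn couples into arrows, we use two moves. Each uses up a free vector $u$ of degree $k$ and leaves another vector free.
\begin{itemize}
\item \textit{Shift.} If $k<n$, add a spare pair $(u',v')$ of degrees $(k,k+1)$ in a cell meeting that of $u$, and draw $u\to v'$. This leaves $u'$ free. If $k=n$, use degrees $(n-1,n)$ and draw $u'\to u$, which leaves $v'$ free. In both cases, the new free vector has degree $k$.
\item \textit{Raise.} If $k+2\leq n$, add a spare pair $(u',v')$ of degrees $(k+1,k+2)$ in the same cell, and draw $u\to u'$. The new free vector $v'$ has degree $k+2$.
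\end{itemize}
Consider a couple $u,v$ with $\deg u<\deg v$. If it is distant, we first shift $u$ to the cell of $v$ along a path of distinct cells, which exists because $M$ is connected. We then raise the free vector until its degree is $\deg v-1$, and draw an arrow from it to $v$. There are at most $C$ distant couples, and each path visits a cell at most once. Each cell thus receives at most $C$ spare pairs, and these fit in disjoint balls of radius $ch$. This proves the first statement.

For the second, we shift each of the $|\chi|$ free vectors to a cell containing $p$. In that cell, we place the balls used so far at distance at least $ch$ from $p$. We then shift each free vector infinitely many times, using the images of its ball under the homotheties with center $p$ and ratios $q^j$, $j\geq1$. For small $q$, all the balls are disjoint. No vector remains free.
\end{proof}

The last step of the proof is a version of the Eilenberg swindle. For either family of Lemma~\ref{lem:pairing}, let $E$ be the $\langle\cdot,\cdot\rangle_0$-orthogonal projection onto the closed span of the spaces $\PP_r\Lambda(Q)$ and the spare pairs, and set
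\begin{align*}
b=a_0(1-E)+\sum_{u\to v}\langle u,\cdot\rangle_0\,v.
\end{align*}
Let $b^\dagger$ be the $\langle\cdot,\cdot\rangle_0$-adjoint of $b$. By \eqref{eq:W}, the space $W$ is the orthogonal sum of $\ran(1-E)$ and the closed span of $\BB$. Both summands are invariant under $b$ and $b^\dagger$. On the first, $b^2=0$ and $bb^\dagger+b^\dagger b=1$. The same identities hold on the span of each arrow, while $b$ and $b^\dagger$ vanish on the free vectors. Consequently,
\begin{align}
b^2=0,\qquad bb^\dagger b=b,\qquad\norm{b}+\norm{b^\dagger}\leq C,
\label{eq:b}
\end{align}
and the free vectors form a basis of the cohomology of $(W,b)$.

\begin{definition}[Nonlocal exterior derivatives]\label{def:ddelta}
For small $\delta$, let $1/h=\lceil C_0/\delta\rceil$, where $C_0$ is a large constant, and set
\begin{align}
d_\delta=d\Pi+h^{-1}b(1-\Pi).
\label{eq:ddelta}
\end{align}
We call $d_\delta$ the \textit{regular} derivative when $b$ comes from the first family of Lemma~\ref{lem:pairing}, and the derivative \textit{pointed at $p$} when it comes from the second.
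\end{definition}

\begin{theorem}[Kernels and consistency]\label{thm:kernels}
Both derivatives are nonlocal complexes with horizon $\delta$, and satisfy $\norm{a}_\infty+\norm{k}_1\leq C/\delta$. The regular derivative has $|k|\leq C\delta^{-n-1}$, so it is weakly singular. The pointed derivative has
\begin{align}
|k(x,y)|\leq C\delta^{-1}\big[\delta^{-n}+(\dist(x,p)+\dist(y,p))^{-n}\big].
\label{eq:pointed}
\end{align}
For all smooth forms $\varphi$ and $\psi$, with $\psi\in\dom d^*$,
\begin{align}
\norm{d_\delta\varphi-d\varphi}\leq C\delta^N\norm{\varphi}_{C^{N+1}},\qquad\norm{d_\delta^*\psi-d^*\psi}\leq C\delta^N\norm{\psi}_{C^{N+1}}.
\label{eq:consistency}
\end{align}
\end{theorem}

\begin{proof}
In the splitting $L^2\Lambda=V\oplus W$, we have $d_\delta=d\oplus h^{-1}b$. Hence $d_\delta^2=0$ and
\begin{align}
\Pi d_\delta=d\Pi.
\label{eq:cochain}
\end{align}
Since $(1-E)\Pi=0$,
\begin{align*}
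hd_\delta=a_0+\Big[h\,d\Pi-a_0E+\sum_{u\to v}\langle u,(1-\Pi)\,\cdot\,\rangle_0\,v\Big].
\end{align*}
In the regular case, each cell carries at most $C$ members of $\BB$, each bounded by $Ch^{-n/2}$. The bracket is then an integral operator with horizon $Ch\leq\delta$ and kernel bounded by $Ch^{-n}$.

In the pointed case, spare pairs are orthogonal to the range of $\Pi$. An infinite sequence with profiles $\psi_0,\psi_1,\ldots$ therefore adds a kernel bounded by $C\sum_{|j-l|\leq1}|\psi_j(x)||\psi_l(y)|$. The supports are disjoint, $|\psi_j|\leq C(q^jh)^{-n/2}$, and $\norm{\psi_j}_{L^1}\leq C(q^jh)^{n/2}$. This gives \eqref{eq:pointed} and the bound on $\norm{k}_1$.

We continue with \eqref{eq:consistency}. Since $d_\delta I\varphi=dI\varphi=Id\varphi$,
\begin{align*}
\norm{d_\delta\varphi-d\varphi}\leq Ch^{-1}\norm{\varphi-I\varphi}+\norm{Id\varphi-d\varphi}\leq Ch^N\norm{\varphi}_{C^{N+1}},
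\end{align*}
because $I$ reproduces polynomials of degree $N$ on each cell. For the adjoint, any $u\in L^2\Lambda$ satisfies
\begin{align*}
\langle d_\delta^*\psi-d^*\psi,u\rangle=-\langle d^*\psi,(1-\Pi)u\rangle+h^{-1}\langle\psi,b(1-\Pi)u\rangle.
\end{align*}
We conclude with \eqref{eq:moments}, for $j=N$ and $j=N+1$.
\end{proof}

\begin{theorem}[Nonlocal Stokes theorem]\label{thm:stokes}
The averaging operator $\mathcal{A}_\delta=R\Pi$ has horizon $\delta$, produces smooth forms, and converges strongly to the identity. For either derivative, every $u\in L^2\Lambda^k$, and every smooth $(k+1)$-chain $\Sigma$,
\begin{align*}
\int_\Sigma\mathcal{A}_\delta d_\delta u=\int_{\partial\Sigma}\mathcal{A}_\delta u.
\end{align*}
If $k=n-1$ and $\Sigma$ is an oriented union of cells, then also $\int_\Sigma d_\delta u=\int_{\partial\Sigma}\Pi u$.
\end{theorem}

\begin{proof}
The operators $R$ and $\Pi$ are uniformly bounded. They converge strongly to the identity by \eqref{eq:projection} and the bound $\norm{\varphi-\Pi\varphi}\leq C\norm{\varphi-I\varphi}$. By \eqref{eq:cochain}, $\mathcal{A}_\delta d_\delta=d\mathcal{A}_\delta$, and the first identity is the classical Stokes theorem for $\mathcal{A}_\delta u$. For the second, $d_\delta u-d\Pi u$ belongs to $W$, so its integral over each cell vanishes.
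\end{proof}

\section{Analysis of the stability and convergence to local operators}\label{sec:stability}

We first give a criterion for stability, which will also serve in Sec.~\ref{sec:meshfree}.

\begin{lemma}[Stability criterion]\label{lem:criterion}
Let $d_\delta$ be a nonlocal complex, let $A$ and $B$ be bounded operators, and let $\eta>0$ be sufficiently small. Assume that:
\begin{enumerate}
\item[(a)] $A\ker d_\delta\subset\ker d$, $A\ran d_\delta\subset\ran d$, $B\ker d\subset\ker d_\delta$, and $B\ran d\subset\ran d_\delta$;
\item[(b)] $\norm{A^*u-u}+\norm{Bu-u}\leq\eta\norm{u}_D$ for all $u\in\dom D$;
\item[(c)] each $z\in\ran d_\delta$ equals $d_\delta w$ for some $w$ with $\norm{w-TAz}\leq\eta\norm{z}$.
\end{enumerate}
Then $d_\delta$ has closed range, and its pseudoinverse satisfies $\norm{T_\delta-T}\leq C\eta$. Moreover, $\ker D_\delta$ is the orthogonal sum of graded spaces $\HH_\delta$ and $Z_\delta$ such that $\dim\HH_\delta^k=b_k$ and
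\begin{align*}
\norm{(D_\delta-i)^{-1}(1-P_\delta)-(D-i)^{-1}}\leq C\eta.
\end{align*}
The constant $C$ and the required smallness of $\eta$ depend only on $\norm{T}$.
\end{lemma}

\begin{proof}
Taking adjoints in (b) gives
\begin{align}
\norm{T(A-1)}+\norm{T^*(A-1)}\leq C\eta.
\label{eq:TA}
\end{align}
The primitive in (c) thus satisfies $\norm{w-Tz}\leq C\eta\norm{z}$. In particular, $\ran d_\delta$ is closed. Let $P_{\rm k}$ and $P_{\rm r}$ be the orthogonal projections onto $\ker d_\delta$ and $\ran d_\delta$. Since $T_\delta z=(1-P_{\rm k})w$, we obtain
\begin{align*}
\norm{T_\delta-(1-P_{\rm k})TP_{\rm r}}\leq C\eta.
\end{align*}
Now $T^*$ vanishes on $\ker d$ and takes its values in $\ran d$. By (a), $T^*AP_{\rm k}=0$ and $(1-P_{\rm r})BT^*=0$. Using \eqref{eq:TA} and (b), we get
\begin{align*}
\norm{P_{\rm k}T}&=\norm{T^*(1-A)P_{\rm k}}\leq C\eta,\\
\norm{T(1-P_{\rm r})}&=\norm{(1-P_{\rm r})(1-B)T^*}\leq C\eta.
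\end{align*}
Therefore $\norm{T_\delta-T}\leq C\eta$.

We continue with the harmonic forms. For $\varphi\in\HH$, (a) gives $(1-P_{\rm k})B\varphi=0$ and $P_{\rm r}A^*\varphi=0$. Hence, by (b),
\begin{align*}
\norm{\varphi-(P_{\rm k}-P_{\rm r})\varphi}\leq\eta\norm{\varphi}.
\end{align*}
The operator $P_{\rm k}-P_{\rm r}$ is the orthogonal projection onto $\ker D_\delta$, and it preserves degrees. The space $\HH_\delta=(P_{\rm k}-P_{\rm r})\HH$ therefore has dimension $b_k$ in degree $k$, and the orthogonal projections onto $\HH_\delta$ and $\HH$ differ by at most $C\eta$. We let $Z_\delta$ be the orthogonal complement of $\HH_\delta$ in $\ker D_\delta$.

Finally, $L_\delta=T_\delta+T_\delta^*$ is the pseudoinverse of $D_\delta$, so the spectral theorem gives
\begin{align*}
(D_\delta-i)^{-1}(1-P_\delta)=L_\delta(1-iL_\delta)^{-1}+iP_{\HH_\delta}.
\end{align*}
The same formula, with $T+T^*$ and $P_{\HH}$, gives $(D-i)^{-1}$. We conclude by subtracting the two, since $\norm{(1-iL)^{-1}}\leq1$ for every self-adjoint $L$.
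\end{proof}

We can now prove our main result.

\begin{theorem}[Stable nonlocal vector calculus]\label{thm:main}
Let $M$ be any compact connected Riemannian manifold, with or without boundary, and let $d_\delta$ be either derivative of Definition~\ref{def:ddelta}. For all small $\delta$, the following hold.
\begin{enumerate}
\item[(i)] There is an orthogonal Hodge decomposition $L^2\Lambda=\ran d_\delta\oplus\ker D_\delta\oplus\ran d_\delta^*$, and
\begin{align*}
\norm{u}\leq(\norm{T}+C\delta)\norm{d_\delta u}\qquad\text{for all }u\perp\ker d_\delta.
\end{align*}
\item[(ii)] There is a graded subspace $Z_\delta\subset\ker D_\delta$ such that
\begin{align}
\norm{(D_\delta-i)^{-1}(1-P_\delta)-(D-i)^{-1}}\leq C\delta.
\label{eq:rate}
\end{align}
\item[(iii)] For the regular derivative, $\dim Z_\delta=|\chi|$. For the pointed derivative, $Z_\delta=0$, and the cohomology has dimension $b_k$ in every degree $k$.
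\end{enumerate}
In particular, the least number of spurious modes of a family of weakly singular nonlocal complexes on $M$ is exactly $|\chi|$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:criterion} with $A=\Pi$, $B=\pi$, and $\eta=Ch$. Condition (a) follows from \eqref{eq:cochain} and from $d_\delta\pi=d\pi=\pi d$. Condition (b) follows from \eqref{eq:moments} with $j=1$, from \eqref{eq:projection}, and from $\norm{u}_{H^1}\leq C\norm{u}_D$.

For (c), let $z\in\ran d_\delta$. Then $\Pi z\in V\cap\ran d$ and $(1-\Pi)z\in bW$. We set
\begin{align*}
w=\pi T\Pi z+h\,b^\dagger(1-\Pi)z.
\end{align*}
The first term lies in $V$ and the second in $W$. Using \eqref{eq:b},
\begin{align*}
d_\delta w=\pi\,dT\Pi z+bb^\dagger(1-\Pi)z=\Pi z+(1-\Pi)z=z.
\end{align*}
By \eqref{eq:projection}, $\norm{w-T\Pi z}\leq Ch\norm{z}$. This proves (i) and (ii).

For (iii), the inclusion $V\subset\dom d$ is injective in cohomology, since $\pi$ is a left inverse. It is also surjective for small $h$, since $\norm{\pi\varphi-\varphi}\leq Ch\norm{\varphi}$ on $\HH$. The cohomology of $d_\delta=d\oplus h^{-1}b$ thus has dimension $\sum_kb_k$ plus the number of free vectors in Lemma~\ref{lem:pairing}. As it is isomorphic to $\HH_\delta\oplus Z_\delta$, that number equals $\dim Z_\delta$. The last statement follows from Theorem~\ref{thm:obstruction}.
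\end{proof}

The rate in \eqref{eq:rate} is optimal among operators with the natural scaling $\norm{D_\delta}\leq C/\delta$. Indeed, $(D_\delta-i)^{-1}$ is then bounded below by $c\delta$, whereas $P_\delta$ and $(D-i)^{-1}$ are compact. Individual eigenvalues converge faster.

\begin{corollary}[Convergence of eigenvalues]
Let $\lambda\neq0$ be an eigenvalue of $D$ of multiplicity $m$. For small $\delta$, the spectrum of $D_\delta$ in a fixed small neighborhood of $\lambda$ consists of exactly $m$ eigenvalues, counted with multiplicity, and these lie within $C_\lambda\delta^N$ of $\lambda$.
\end{corollary}

\begin{proof}
The count follows from \eqref{eq:rate} by Riesz projections, since $Z_\delta\subset\ker D_\delta$. By \eqref{eq:consistency}, $\norm{(D_\delta-\lambda)\varphi}\leq C_\lambda\delta^N\norm{\varphi}$ on the eigenspace of $D$. The spectral subspace of $D_\delta$ for $[\lambda-C_\lambda\delta^N,\lambda+C_\lambda\delta^N]$ therefore has dimension at least $m$.
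\end{proof}

The derivatives \eqref{eq:ddelta} do not involve the metric, which allows rough geometries. We recall that every bounded Lipschitz domain is bi-Lipschitz equivalent to a smooth one; see Ref.~\cite{BZ}.

\begin{corollary}[Lipschitz domains and surfaces]
Let $\Omega$ be a domain or surface that is bi-Lipschitz equivalent to a smooth compact connected manifold $M$, and transport the two derivatives to $\Omega$. Then Theorem~\ref{thm:main} holds on $\Omega$, with $C\delta$ replaced by a quantity that tends to zero with $\delta$.
\end{corollary}

\begin{proof}
A bi-Lipschitz pullback commutes with $d$. It preserves the form \eqref{eq:operator}, and it preserves the horizon and the kernel bounds up to constants. Its only other effect is to replace the inner product on $M$ by an equivalent one, $\langle\Gamma\cdot,\cdot\rangle$. The embedding of $\dom D$ in $L^2\Lambda$ remains compact \cite{Picard}, so the proof of Theorem~\ref{thm:obstruction}(ii) is unchanged. The operator $\pi$ and the new adjoint $\Gamma^{-1}\Pi^*\Gamma$ are uniformly bounded and converge strongly to the identity. The convergence is therefore uniform on the unit ball of $\dom D$, and Lemma~\ref{lem:criterion} applies as before, with $\eta\to0$.
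\end{proof}

\section{Mesh-free operators on closed manifolds}\label{sec:meshfree}

The kernels of Sec.~\ref{sec:construction} depend on a mesh and are discontinuous. In contrast, the half-ball operators of Ref.~\cite{LeeDu} depend only on a direction $\theta$, and their local part is a multiple of $\delta^{-1}\theta\wedge$. By Theorem~\ref{thm:obstruction}(i), a stable weakly singular calculus with continuous local part can exist on a closed manifold only if $\chi=0$. In that case, Hopf's theorem provides a smooth unit one-form $\theta$, and we show that nothing else is needed.

The idea is to regularize $d$ by a function of the Laplacian, and then to conjugate the result so that its symbol at high frequencies becomes $\theta\wedge$. To keep a finite horizon, both the conjugating operator and its inverse must have one. We achieve this by a factorization into elementary matrices, as in Ref.~\cite{Vaserstein}. We call a function $g$ on the unit cotangent bundle \textit{real} if $g(x,-\xi)=\overline{g(x,\xi)}$.

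\begin{lemma}[Factorization]\label{lem:factorization}
Let $M$ be closed, $n\geq2$, and let $\theta$ be a smooth unit one-form. There are smooth, degree-preserving automorphisms $g(x,\xi)$ of $\Lambda T_x^*M\otimes\C$, defined for $|\xi|=1$ and equal to the identity in degrees $0$ and $n$, such that
\begin{align*}
g\,(i\xi\wedge)\,g^{-1}=\theta\wedge.
\end{align*}
Moreover, $g$ is a finite product of shears $1+\beta(x,\xi)\,e(x)\langle e'(x),\cdot\rangle$. Here $\beta$ is smooth and real in the above sense, and $e,e'$ are smooth, pointwise orthogonal forms of the same degree $k$, with $0<k<n$.
\end{lemma}

\begin{proof}
For $0\leq\tau\leq\pi/2$, the complex covector $\sigma=i\xi\cos\tau+\theta\sin\tau$ has Hermitian norm one. The matrix
\begin{align*}
U=\dot\sigma\sigma^*-\frac{\sigma^*\dot\sigma}{n-1}(1-\sigma\sigma^*)
\end{align*}
has trace zero and satisfies $U\sigma=\dot\sigma$. The solution of $\dot\gamma=U\gamma$, $\gamma_0=1$, is therefore real, has determinant one, and maps $i\xi$ to $\sigma$. We let $g$ be the action of $\gamma_{\pi/2}$ on the exterior algebra. It has the required conjugation property, and its determinant is one in each degree.

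We factor $g$ one degree at a time. Subdividing the path writes $g$ as a product of matrices $\exp O$, where $O(x,\xi)$ is small, real, and of trace zero. With a partition of unity $\rho_j(x)$, we have $\exp O=\prod_j\exp(\rho_jO)$. It thus suffices to factor a matrix that is close to the identity, has determinant one, and equals the identity outside a compact subset of a chart with an orthonormal frame.

Let $E_{jl}(s)$ be the elementary matrix with off-diagonal entry $s$. Gaussian elimination writes our matrix as a product of elementary matrices and blocks ${\rm diag}(\mu,1/\mu)$. The parameters are rational functions of the entries, with real coefficients, and take the values $s=0$ and $\mu=1$ at the identity. Moreover,
\begin{align*}
{\rm diag}(\mu,1/\mu)=E_{21}(1/\mu-1)\,E_{12}(1)\,E_{21}(\mu-1)\,E_{12}(-1/\mu).
\end{align*}
We multiply the parameter of every elementary factor by a cutoff $\zeta(x)$ that is supported in the chart and equals one on the compact subset. The product is unchanged, because outside that subset it reduces to factors $E_{12}(\zeta)E_{12}(-\zeta)=1$. Each factor is now a globally defined shear.
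\end{proof}

We will use the classes $\Psi^m$ of semiclassical pseudodifferential operators with parameter $h$ and symbols in the Kohn--Nirenberg classes $S^m$; see Chap.~14 of Ref.~\cite{Zworski}. Principal symbols multiply under composition, and operators in $\Psi^0$ are uniformly bounded on $L^2$. For $n\geq2$, an operator in $\Psi^{-1}$ has a kernel that is smooth off the diagonal and bounded by $Ch^{-1}\dist(x,y)^{1-n}$. Cutting a kernel off smoothly at distance $h$ from the diagonal changes the operator by an element of $\Psi^{-\infty}$. Finally, if $\Delta=D^2$ and $f\in S^{-1}(\R)$ is even, then $f(h\sqrt\Delta)\in\Psi^{-1}$, with principal symbol $f(|\xi|)$.\footnote{This follows from the functional calculus for compactly supported functions \cite{DS,Zworski}. Write $f=\sum_j2^{-j}f_j(2^{-j}\cdot)$ by a dyadic partition of unity, and apply the calculus to the bounded family $f_j$ with parameters $2^{-j}h$.}

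\begin{theorem}[Mesh-free nonlocal vector calculus]\label{thm:meshfree}
Let $M$ be closed, $n\geq2$, and let $\theta$ be a smooth unit one-form. For small $\delta$, there is a nonlocal complex $d_\delta$ with horizon $\delta$ and local part $c\delta^{-1}\theta\wedge$, whose kernel is smooth off the diagonal and satisfies
\begin{align*}
|k(x,y)|\leq C\delta^{-2}\dist(x,y)^{1-n}.
\end{align*}
It satisfies (i) and (ii) of Theorem~\ref{thm:main} with $Z_\delta=0$, its cohomology has dimensions $b_k$, and
\begin{align}
\norm{d_\delta u-du}+\norm{d_\delta^*u-d^*u}\leq C\delta\norm{u}_{H^2}.
\label{eq:consistency2}
\end{align}
Moreover, there is a weakly singular averaging operator $\mathcal{A}_\delta$, converging strongly to the identity, such that $\int_\Sigma d_\delta u=\int_{\partial\Sigma}\mathcal{A}_\delta u$ for every smooth $(n-1)$-form $u$ and every smooth $n$-chain $\Sigma$.
\end{theorem}

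\begin{proof}
We start with the regularization. Convolve $(1+t^2)^{-1/2}$ with a nonzero, nonnegative, even Schwartz function whose Fourier transform has compact support. Normalize the result $f$ so that $f(0)=1$. Then $f$ is even and positive, $\widehat f$ has compact support, and $f-c(1+t^2)^{-1/2}\in S^{-2}$ for some $c>0$. In particular,
\begin{align}
|f(t)-1|\leq C\min(1,t^2),\qquad|1/f(t)-1|\leq C|t|.
\label{eq:f}
\end{align}
The operator $S=f(h\sqrt\Delta)$ is injective, preserves degrees, and commutes with $d$ and $d^*$. By the finite propagation speed of $\cos(t\sqrt\Delta)$, it has horizon $Ch$ \cite{CGT}. Furthermore, $h\,dS\in\Psi^0$ has symbol $c\,i|\xi|^{-1}\xi\wedge$ modulo $S^{-1}$. By \eqref{eq:f}, $\norm{(S^{-1}-1)T}\leq Ch$. It follows that $dS$ has the same null space and the same range as $d$.

We continue with the conjugation. For each shear of Lemma~\ref{lem:factorization}, choose a scalar operator $J_0\in\Psi^0$ with horizon $h$ and symbol $\beta(x,\xi/|\xi|)$ modulo $S^{-1}$. Since $\beta$ is real, we may replace its kernel by the real part. The operator $J=(1-S)J_0(1-S)$ has the same symbol modulo $S^{-1}$. Because $e$ and $e'$ are pointwise orthogonal,
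\begin{align*}
\big(1+eJ\langle e',\cdot\rangle\big)^{-1}=1-eJ\langle e',\cdot\rangle.
\end{align*}
Let $G$ be the product of these operators, in the order given by the lemma. Both $G$ and $G^{-1}$ belong to $\Psi^0$ and have horizon $Ch$. By \eqref{eq:f} and a telescoping sum,
\begin{align}
\norm{(G'-1)u}\leq Ch^j\norm{u}_{H^j},\qquad j=0,1,2,\qquad G'\in\{G,G^{-1},G^*,(G^*)^{-1}\}.
\label{eq:G}
\end{align}
With $h=\delta/C_0$, we define
\begin{align*}
d_\delta=G\,dS\,G^{-1}.
\end{align*}
This operator has horizon $\delta$, its square is zero, and its cohomology is isomorphic to that of $d$. By Lemma~\ref{lem:factorization}, $hd_\delta-c\,\theta\wedge\in\Psi^{-1}$, which gives the local part and the kernel bound.

We now apply Lemma~\ref{lem:criterion} with $A=G^{-1}$ and $B=G$. Condition (a) holds by construction, and (b) is \eqref{eq:G}. For (c), we take $w=GS^{-1}TG^{-1}z$, which differs from $TAz$ by at most $Ch\norm{z}$. The cohomology has dimension $\sum_kb_k$, so $Z_\delta=0$. The estimate \eqref{eq:consistency2} follows from \eqref{eq:f}, \eqref{eq:G}, and $\norm{dS}\leq C/h$.

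Finally, $G$ is the identity in degree $n$. On $(n-1)$-forms we thus have $d_\delta=d\mathcal{A}_\delta$, with $\mathcal{A}_\delta=SG^{-1}\in\Psi^{-1}$. We conclude with the classical Stokes theorem.
\end{proof}

\section{Discussion}

A stable nonlocal vector calculus with finite horizon and integrable kernels exists on every compact manifold and every bounded Lipschitz domain. The kernels can be taken weakly singular, without spurious modes, exactly when $\chi=0$. This includes all closed manifolds of odd dimension, annuli, and solid tori. Among closed surfaces, it includes only the torus and the Klein bottle. On the sphere, the best weakly singular calculus has two spurious vector fields. They can be excluded by two scalar constraints, or removed by letting the kernel concentrate at one point.

Our kernels are neither radial nor of one sign, and we have not studied their computational cost. We do not know whether the half-ball operators themselves can be corrected in a boundary layer so as to form a uniformly stable complex on a bounded domain. By Theorem~\ref{thm:obstruction}, any weakly singular correction must leave at least $|\chi|$ spurious modes. It would also be useful to extend the mesh-free construction to manifolds with boundary.

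Finally, Lemma~\ref{lem:index} is not specific to differential forms. It obstructs weakly singular approximations of any elliptic problem with nonzero index. The pairing argument of Sec.~\ref{sec:construction} mainly requires a stable finite element complex and a local count of its degrees of freedom. A natural next case is the elasticity complex, which governs strain compatibility in peridynamic correspondence models.

\begin{thebibliography}{99}
\small

\bibitem{AFW} D.~N. Arnold, R.~S. Falk, and R.~Winther, \textit{Finite element exterior calculus, homological techniques, and applications}, Acta Numer., 15 (2006), pp.~1--155.

\bibitem{BZ} J.~M. Ball and A.~Zarnescu, \textit{Partial regularity and smooth topology-preserving approximations of rough domains}, Calc. Var. Partial Differential Equations, 56 (2017), art.~13.

\bibitem{Banchoff} T.~Banchoff, \textit{Critical points and curvature for embedded polyhedra}, J. Differential Geom., 1 (1967), pp.~245--256.

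\bibitem{BSSS} L.~Bartholdi, T.~Schick, N.~Smale, and S.~Smale, \textit{Hodge theory on metric spaces}, Found. Comput. Math., 12 (2012), pp.~1--48.

\bibitem{BCFR} J.~C. Bellido, J.~Cueto, M.~Foss, and P.~Radu, \textit{Nonlocal Green theorems and Helmholtz decompositions for truncated fractional gradients}, arXiv:2311.05465.

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor, \textit{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom., 17 (1982), pp.~15--53.

\bibitem{CW} S.~H. Christiansen and R.~Winther, \textit{Smoothed projections in finite element exterior calculus}, Math. Comp., 77 (2008), pp.~813--829.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \textit{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{DGLZ} Q.~Du, M.~Gunzburger, R.~B. Lehoucq, and K.~Zhou, \textit{A nonlocal vector calculus, nonlocal volume-constrained problems, and nonlocal balance laws}, Math. Models Methods Appl. Sci., 23 (2013), pp.~493--540.

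\bibitem{DuTian} Q.~Du and X.~Tian, \textit{Stability of nonlocal Dirichlet integrals and implications for peridynamic correspondence material modeling}, SIAM J. Appl. Math., 78 (2018), pp.~1536--1552.

\bibitem{EG} H.~Edelsbrunner and D.~R. Grayson, \textit{Edgewise subdivision of a simplex}, Discrete Comput. Geom., 24 (2000), pp.~707--719.

\bibitem{Forman} R.~Forman, \textit{Morse theory for cell complexes}, Adv. Math., 134 (1998), pp.~90--145.

\bibitem{HanTian} Z.~Han and X.~Tian, \textit{Nonlocal half-ball vector operators on bounded domains: Poincar\'e inequality and its applications}, arXiv:2212.13720.

\bibitem{HinzKommer} M.~Hinz and J.~Kommer, \textit{A tensor product approach to non-local differential complexes}, arXiv:2211.00343.

\bibitem{LeeDu} H.~Lee and Q.~Du, \textit{Nonlocal gradient operators with a nonspherical interaction neighborhood and their applications}, ESAIM Math. Model. Numer. Anal., 54 (2020), pp.~105--128.

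\bibitem{Licht} M.~W. Licht, \textit{Smoothed projections over manifolds in finite element exterior calculus}, arXiv:2310.14276.

\bibitem{MSD} H.~Montanelli, R.~M. Slevinsky, and Q.~Du, \textit{Nonlocal vector calculus on the sphere}, arXiv:2505.12372.

\bibitem{NN} H.~B. Nielsen and M.~Ninomiya, \textit{Absence of neutrinos on a lattice: (I). Proof by homotopy theory}, Nuclear Phys. B, 185 (1981), pp.~20--40.

\bibitem{Picard} R.~Picard, \textit{An elementary proof for a compact imbedding result in generalized electromagnetic theory}, Math. Z., 187 (1984), pp.~151--164.

\bibitem{Rosenberg} J.~Rosenberg, \textit{The $K$-homology class of the Euler characteristic operator is trivial}, Proc. Amer. Math. Soc., 127 (1999), pp.~3467--3474.

\bibitem{Schoberl} J.~Sch\"oberl, \textit{A multilevel decomposition result in $H({\rm curl})$}, in Proceedings of the 8th European Multigrid Conference, 2005.

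\bibitem{Schwarz} G.~Schwarz, \textit{Hodge Decomposition---A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{Silling} S.~A. Silling, \textit{Stability of peridynamic correspondence material models and their particle discretizations}, Comput. Methods Appl. Mech. Engrg., 322 (2017), pp.~42--57.

\bibitem{Vaserstein} L.~N. Vaserstein, \textit{Reduction of a matrix depending on parameters to a diagonal form by addition operations}, Proc. Amer. Math. Soc., 103 (1988), pp.~741--746.

\bibitem{Zworski} M.~Zworski, \textit{Semiclassical Analysis}, Grad. Stud. Math. 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
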